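\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\Jac{\operatorname{\overline{Jac}}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\cO{\mathcal O}
\newcommand\hO{\widehat{\mathcal O}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cN{\mathcal N}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\Z{\mathbb Z}

\title{Simpson moduli spaces of multiple and contracted Kodaira fibers}
\author{Claude}
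\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any fiber of a relatively minimal elliptic surface in characteristic zero. For every polarization, we describe as a scheme each connected component of the Simpson moduli spaces of pure dimension one sheaves on $X$. The main case is that of the multiple fibers ${}_mI_N$. There the moduli spaces are glued from products of symmetric powers of two curves of genus one, and they can have embedded components, which we determine. We extend the description, up to nilpotents, to the fibers of surfaces with Du Val singularities, and we show that it fails for all other reduced curves with trivial dualizing sheaf.
\end{abstract}

\maketitle

\section{Introduction}

Vector bundles on a smooth elliptic curve have been understood since Atiyah \cite{At}. In the form given by Tu \cite{Tu}, his classification says that every moduli space of semistable bundles is a symmetric power of the curve. Simpson \cite{Si} constructed such moduli spaces on any polarized projective curve, so one can ask what becomes of this description on a degenerate fiber of an elliptic surface.

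L\'opez Mart\'{\i}n \cite{LM1} described the strata of the compactified Simpson Jacobian $\Jac^d(X)$, for every degree and polarization, when $X$ is a tree-like curve or a fiber of type $III$, $IV$ or $I_N$. She left open the description of the other connected components of the moduli space, and that of the relative Jacobian, to which she returned in \cite{LM2}. For a cycle $I_N$, Hern\'andez Ruip\'erez, L\'opez Mart\'{\i}n, S\'anchez G\'omez and Tejero Prieto \cite{HLST} identified the component containing the vector bundles of degree zero with a symmetric power of the nodal cubic, and carried this result to certain other degrees. Melo, Rapagnetta and Viviani \cite{MRV} showed that the fine compactified Jacobians of a reduced Kodaira fiber are isomorphic to the fiber. Czapli\'nski, Krug, Lehn and Rollenske \cite{CKLR} found the reduced structure of $\Jac^d(X)$, for particular polarizations, on a class of curves that includes the types $I_N^*$, $II^*$, $III^*$ and $IV^*$.

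Sheaves on fibers have also been studied from the point of view of the surface. Bridgeland \cite{Br} proved that, under a coprimality condition, they are parameterized by a second elliptic surface, derived equivalent to the first. Yoshioka \cite{Y1} treated the two-dimensional moduli spaces for non-general polarizations, where this surface gets contracted. In \cite[\S2]{Y2} he showed that a stable sheaf on a multiple fiber $mD$ lives on $D$, determined the possible classes, and bounded the dimension of the moduli stacks for general polarizations.

It follows that the moduli spaces of $mD$ and of $D$ have the same points, and that the multiplicity is visible only in the scheme structure. To our knowledge, this structure has not been determined outside the fine case. In this paper we determine it for every Kodaira fiber, with no condition on the polarization, the degree or the ranks on the components (Theorem \ref{t:main}).

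For the Jacobian of a multiple fiber the answer is as follows. Put $n=\gcd(m,d)$. There is a smooth or nodal curve $Z$ of genus one, computed from the polarization and carrying an action of $\Z/n$, such that
$$\Jac^d(mD)\simeq \Sym^nZ\ \cup_{Y_0}\ Y .$$
Here $Y_0=Z/(\Z/n)$ lies in $\Sym^nZ$ as the curve of orbits, and $Y=\frac mnY_0$ is a fiber of another elliptic surface. So for $1<n<m$ the Jacobian is generically reduced of dimension $n$ and has an embedded curve. In higher rank there is a nested sequence of embedded components.

Section 2 contains the definitions and the statement of the theorem. In Section 3 we recall that the local rings of the moduli spaces are generated by traces. Section 4 treats the non-multiple fibers, in the form needed afterwards. It combines the results of Bridgeland with the formality theorem of \cite{Da}, and its two-dimensional part is essentially contained in \cite{Y1}.

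Section 5, on multiple fibers, is the core of the paper. We pass to a cyclic cover and use the Frobenius trace identity to find a basis of each local ring. The model for this argument is the Chevalley restriction theorem for commuting matrices of Vaccarino \cite{Va} and Domokos \cite{Do}; see also Gan \cite{Gan} for the cyclic quiver. In Section 6 we specialize to rank one and describe the relative compactified Jacobian of an arbitrary relatively minimal elliptic surface.

In Section 7 we go beyond Kodaira's list. Up to nilpotents, the description holds for the fibers of surfaces with Du Val singularities (Theorem \ref{t:duval}). An example shows that additional nilpotents do occur. Among reduced curves with trivial dualizing sheaf no further extension is possible (Proposition \ref{p:sharp}).

The ground field $\kappa$ is algebraically closed of characteristic zero. Results stated over $\mathbb C$ in the references apply by the Lefschetz principle.

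\section{The Simpson moduli spaces of a fiber}

Let $p\colon S\to B$ be a relatively minimal elliptic fibration, with $S$ a smooth projective surface and generic fiber $S_\eta$. Let $t$ be a local parameter at a point $0\in B$. We write the fiber over $0$ as
$$X=mD,\qquad D=\sum\delta_iC_i,\qquad \gcd(\delta_i)=1 .$$
The following facts are in \cite[III.8, V.7]{BHPV}. The intersection form on $\bigoplus\Z C_i$ is even and negative semidefinite, with radical $\Z D$, and some $\delta_i$ equals $1$. If $D$ is reducible, the $C_i$ are smooth and rational, and $(-C_i\cdot C_j)$ is an affine Cartan matrix. If $m\geq2$, then $D$ is of type $I_N$ with $N\geq0$, and $\cN=\cO_D(D)$ has order $m$. In that case $D$ is also a non-multiple fiber of another surface.

If $D$ is a non-multiple fiber and $J$ is a proper subset of its components, these components can be contracted to Du Val singularities. We denote by $D_J$ the fiber of the contracted surface.

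The {\it class} of a sheaf $F$ supported on $X$ is
$$[F]=(c(F),\chi(F))\in K=\Big(\bigoplus\Z C_i\Big)\oplus\Z,\qquad c(F)=\sum l_iC_i,$$
where $l_i$ is the length of $F$ at the generic point of $C_i$. It is locally constant in flat families. We pull back the intersection form to $K$.

Let $H$ be a polarization on $X$, of degree $h_i$ on $C_i$, and fix a slope $\mu\in\mathbb Q$. Put
$$a_i=\mu h_i,\qquad \theta(F)=\sum a_il_i-\chi(F).$$
Then $F$ is semistable of slope $\mu$ in Simpson's sense if and only if $\theta(F)=0$ and $\theta(F')\geq0$ for all $F'\subset F$.

This condition makes sense for any rational weights $a_i$. Tensoring by an ample line bundle on $S$ makes them positive. A positive rational vector is proportional to the vector of degrees of an ample divisor on $S$: correct any ample divisor by a rational combination of the $C_i$, and add a large multiple of $X$. So we may allow arbitrary weights in the statements, and assume in the proofs that $\mu>0$ and that $H$ is ample on $S$.

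For a class $\alpha$ with $\theta(\alpha)=0$, let $M_X(\alpha)$ and $M_D(\alpha)$ be the Simpson moduli schemes of semistable sheaves of class $\alpha$ on $X$ and on $D$. The moduli space with a given Hilbert polynomial is a finite disjoint union of schemes $M_X(\alpha)$. The {\it compactified Simpson Jacobian} is
$$\Jac^d(X)=M_X((X,d)).$$
For reduced $X$ this is the scheme studied in \cite{LM1}.

Write $\sum\delta_ia_i=e/r$ in lowest terms, with $r>0$, and set
$$v=(rD,e),\qquad Z=M_D(v),\qquad \ell=\gcd(r,m),\qquad q=m/\ell .$$
A {\it root} is a class $(c,\chi)$ on which $\theta$ vanishes, with $c$ effective and $c^2=-2$.

\begin{algorithm}\label{alg}
Choose rational numbers $x_i\equiv ra_i \pmod \Z$ with $\sum\delta_ix_i=1$. As long as some $x_i$ is negative, replace every $x_j$ by $x_j+(C_i\cdot C_j)x_i$. When none is negative, put $J=\{i: x_i=0\}$.
\end{algorithm}

If $D$ is irreducible, then $J=\emptyset$. Otherwise the steps are the simple reflections of the affine Weyl group, and they bring $x$ into the fundamental alcove. By \cite[Ch.~6]{Kac}, the outcome is determined, up to a symmetry of the affine Dynkin diagram, by the character
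$$Q=\Big(\bigoplus\Z C_i\Big)/\Z D\longrightarrow\mathbb Q/\Z,\qquad C_i\mapsto ra_i,$$
and even by its orbit under the isometries of $Q$. Thus $J$ is well defined up to such a symmetry.

\begin{theorem}\label{t:main}
One has $Z\simeq D_J$, after applying to $J$ a suitable symmetry of the diagram. The scheme $M=M_X(\alpha)$ is non-empty if and only if $\alpha-nv$ is a (possibly empty) sum of roots for some $n\geq0$. Assume this, and take the largest such $n$.

a) If $m=1$, then $M\simeq\Sym^nZ$.

b) Let $X$ be of type ${}_mI_N$, with $m\geq 2$. Tensoring by $\cN$ is an automorphism of $Z$ of order $q$. Let $Y_0$ be the quotient curve, and let $\nu\colon Y_0\to\Sym^qZ$ send the orbit of $z$ to $\sum_{i=0}^{q-1}z\otimes\cN^i$.

The relatively minimal model of $\Pic^{qe}(S_\eta)$ has a fiber of type ${}_\ell I_N$ over $0$. Contracting its components indexed by $J$, for a suitable cyclic numbering, gives a fiber $Y=\ell Y_0$. Put
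\begin{align*}
P_j&=\Sym^jY\times\Sym^{n-qj}Z &&(0\leq j\leq n/q),\\
P_{j-1,j}&=\Sym^{j-1}Y\times Y_0\times\Sym^{n-qj}Z &&(1\leq j\leq n/q).
\end{align*}
The scheme $P_{j-1,j}$ maps to $P_{j-1}$ through $\nu$, and onto $P_j$ through $Y_0\subset Y$.

Then $M$ is obtained by gluing the $P_j$ along these maps. That is, there are finite morphisms $\sigma_j\colon P_j\to M$ agreeing on the $P_{j-1,j}$, the morphism $\sigma_0$ identifies $\Sym^nZ$ with $M_{\rm red}$, and
$$\cO_M=\Big\{(f_j)\in\prod_j\sigma_{j*}\cO_{P_j}\ :\ f_{j-1}=f_j\text{ on }P_{j-1,j}\text{ for all }j\geq 1\Big\}.$$
\end{theorem}

In particular, the non-empty $M_X(\alpha)$ are exactly the connected components of the Simpson moduli spaces of $X$. For $\alpha=(lD,d)$ one has $n=\gcd(l,d)$. The proof occupies Sections \ref{s:simple} and \ref{s:multiple}. Here are two examples first.

\begin{example}\label{e:cycle}
Let $D$ be of type $I_N$ with $N\geq2$, numbered cyclically. The sums $r(a_1+\dots+a_i)$, $1\leq i\leq N$, are $N$ points of the circle $\mathbb R/\Z$, and the algorithm returns the gaps between consecutive points. Hence $Z$ is of type $I_{N'}$, where $N'$ is the number of distinct points. For $D$ of type $III$ or $IV$, the same count gives a curve $Z$ of type $II$, $III$ or $IV$ according as $N'=1$, $2$ or $3$.
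\end{example}

\begin{example}
Let $X=4D$ with $D$ smooth, and let $\alpha=(X,2)$. Then $v=(2D,1)$ and $n=\ell=q=2$. The Jacobian $\Jac^2(X)$ is the smooth surface $\Sym^2D$ with an embedded elliptic curve. At a point of this curve its complete local ring is
$$\kappa[[\xi_1,\xi_2,u]]/\big(u^2,\ u(\xi_1-\xi_2)\big).$$
\end{example}

\section{Preliminary results}

\subsection{Local rings and traces}

Let $\cA$ be the category of semistable sheaves on $S$ with $\theta=0$ that are set-theoretically supported on $X$. It is abelian of finite length, and its simple objects are the stable sheaves. If $E$ is stable, the map $E(-D)\to E$ is a non-surjective map between simple objects, so it vanishes. Thus every polystable object of $\cA$ is a sheaf on $D$ (compare \cite[\S2.2]{Y2}).

Let $\cB\subset\cA$ consist of the objects whose stable factors lie in a given finite set. A {\it forgetful functor} is an exact faithful $\kappa$-linear functor $\omega$ from $\cB$ to finite-dimensional vector spaces. An example is $F\mapsto H^0(F(kH))$ for $k\gg0$. Put $\Lambda=\End(\omega)$.

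We use the following standard facts \cite[Ch.~IV]{Ga}. The functor $\omega$ identifies $\cB$ with the category of finite-dimensional continuous $\Lambda$-modules. An exact functor is determined by its dimensions on the simple objects. Idempotents $\epsilon\in\Lambda$ correspond to direct summands $\epsilon\omega$, and $\End(\epsilon\omega)=\epsilon\Lambda\epsilon$. Different choices of $\omega$ give Morita equivalent algebras, with the same center and the same quotient by commutators. One of these algebras is a quotient of the completed path algebra of the $\Ext^1$-quiver of $\cB$.

Let $M_S$ be the Simpson moduli scheme of one-dimensional sheaves on $S$. Since the characteristic is zero, $M_D\subset M_X\subset M_S$ are closed subschemes.

Let $F$ be a polystable sheaf on a polarized projective scheme $V$. An {\it invariant} of $F$ is a rule that assigns an element of $A$ to each flat family $\mathcal F$ over a local Artin $\kappa$-algebra $A$ with closed fiber isomorphic to $F$. The rule must be compatible with isomorphisms and with base change. If $V\subset S$ and $F\in\cB$, then $\omega(\mathcal F)$ is a free $A$-module, so each $\lambda\in\Lambda$ defines an invariant
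$$\tau(\lambda)\colon\ \mathcal F\mapsto\operatorname{tr}_A\big(\lambda\mid\omega(\mathcal F)\big).$$
The map $\tau$ is continuous and linear, vanishes on commutators, and is additive for direct sums of families.

\begin{lemma}\label{l:luna}
\begin{enumerate}
\item The ring of invariants of $F$ is $\hO_{M_V,F}$.
\item If $V\subset S$ and $F\in\cB$, it is topologically generated by $\tau(\Lambda)$.
\item If $F_1$ and $F_2$ lie in different direct factors of $\cA$, the ring of $F_1\oplus F_2$ is the completed tensor product of their rings.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a Luna slice through $F$ in the Quot scheme, so that $\hO_{M_V,F}=(\hO_{U,F})^{\operatorname{Aut}F}$ \cite{Lu}. An element of $\hO_{M_V,F}$ gives an invariant by means of the classifying maps. Conversely, evaluating an invariant on the infinitesimal neighborhoods of $F$ in $U$ gives an element of $(\hO_{U,F})^{\operatorname{Aut}F}$. This element determines the invariant, because the family on $U$ is versal. This proves (1).

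For (2) we may take $V=S$. A family over $A$ is then a $\Lambda\otimes A$-module that is free over $A$. Let $\beta$ be the vector of multiplicities of the stable summands of $F$. The invariants are the $\GL(\beta)$-invariant functions on the formal neighborhood of zero in the scheme of $\beta$-dimensional representations of the quiver with relations. Since $\GL(\beta)$ is reductive, they lift to invariants of the quiver without relations. These are generated by traces of cycles \cite{LP}.

In (3), every family splits canonically, so the versal deformation and the automorphism group are products.
\end{proof}

\subsection{Symmetric tensors}

The topological vector spaces below are inverse limits of finite-dimensional ones, so continuous linear maps have closed image. Tensor products and symmetric powers $S^k$ are completed. We write $U^{(n)}$ for the symmetric tensors in $U^{\otimes n}$.

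Given a linear map $\tau$ from an algebra to a commutative ring that vanishes on commutators, put
$$\Delta_\tau(\lambda_1,\dots,\lambda_k)=\sum_{w\in \mathfrak S_k}\operatorname{sgn}(w)\prod_{(i_1\cdots i_l)}\tau(\lambda_{i_1}\cdots\lambda_{i_l}),$$
where the product runs over the cycles of $w$. If $\tau$ is the trace on a free module $U$ of rank $n$, this is the trace on $U^{\otimes k}$ of $\lambda_1\otimes\dots\otimes\lambda_k$ composed with the antisymmetrizer. Hence we have the {\it Frobenius identity}
\begin{equation}\label{e:frob}
\Delta_\tau(\lambda_1,\dots,\lambda_k)=0\qquad\text{for }k>n .
\end{equation}

Let $R$ be a commutative complete semilocal algebra. For $f\in R$, let $f^{[i]}\in R^{\otimes n}$ be $f$ placed in the $i$-th factor, and put $\Sigma f=\sum_if^{[i]}$. The computation above, applied to diagonal matrices, gives
\begin{equation}\label{e:distinct}
\Delta_\Sigma(f_1,\dots,f_k)=\sum_{i_1,\dots,i_k\ \rm distinct}f_1^{[i_1]}\cdots f_k^{[i_k]} .
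\end{equation}

\begin{lemma}\label{l:sym}
Let $R=\kappa\oplus R^+$, with $R^+$ a closed subspace. Then the map
$$\bigoplus_{k\leq n}S^kR^+\to R^{(n)},\qquad f_1\cdots f_k\mapsto\Sigma f_1\cdots\Sigma f_k,$$
is bijective.
\end{lemma}

\begin{proof}
Filter $R^{(n)}$ by the number of tensor factors in $R^+$. The graded pieces are the $S^kR^+$ with $k\leq n$, and $\Sigma f_1\cdots\Sigma f_k$ has leading term $f_1\cdots f_k$.
\end{proof}

\section{Non-multiple fibers}\label{s:simple}

In this section $m=1$. Let $W$ be the relative moduli scheme of semistable sheaves of numerical class $v$ on the fibers of $p$, over a small neighborhood of $0$. Its fiber over $0$ is $Z$ \cite{Si}, and it is a locally closed subscheme of $M_S$. Nothing that we shall prove is affected by a base change that is \'etale at $0$. So we assume that $p$ has a section $\Theta$.

Take $H'=keH+\Theta$ with $k\gg0$. Its fiber degree is prime to $e$. By \cite[Thm.~1.2 and \S4.2]{Br}, there are a smooth relatively minimal elliptic surface $\widetilde W\to B$ and a family $\cE$ of $H'$-stable sheaves of class $v$ parameterized by it, with two properties. The generic fiber of $\widetilde W$ is the moduli space of stable bundles of rank $r$ and degree $e$ on $S_\eta$, and $\cE$ defines an equivalence
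$$\Phi\colon D^b(\widetilde W)\to D^b(S).$$
The determinant identifies that generic fiber with $\Pic^e(S_\eta)\simeq S_\eta$ \cite{At}, so we may identify $\widetilde W$ with $S$.

A subsheaf of $\cE_w$ has an integral Euler characteristic and only finitely many possible cycles $c$. Hence, for $k$ large, $\cE_w$ is $H$-semistable. Near $X$ we obtain a morphism $\phi\colon S\to W$ over $B$, which is an isomorphism away from $X$.

\subsection{The blocks}

For $z\in Z$, let $F_z$ be the corresponding polystable sheaf. Let $\cB_z\subset\cA$ be generated under extensions by the stable summands of $F_z$, and let $K_z\subset K$ be spanned by their classes.

\begin{proposition}\label{p:blocks}
One has $\cA=\bigoplus_{z\in Z}\cB_z$, the lattices $K_z$ are mutually orthogonal, and $\phi$ is surjective. For each $z$ there is a finite group $\Gamma_z\subset\operatorname{SL}_2(\kappa)$ such that $\cB_z$ is equivalent to the category of finite length modules over $\kappa[[\xi_1,\xi_2]]\rtimes\Gamma_z$, with $F_z$ corresponding to the regular representation.
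\end{proposition}

\begin{proof}
The canonical bundle is trivial near $X$. For stable $E,E'\in\cA$, Serre duality and Riemann--Roch give
$$\dim\Ext^1_S(E,E')=c(E)\cdot c(E')+2\dim\operatorname{Hom}(E,E').$$
In particular $c(E)^2$ is $0$ or $-2$. Since $c(F_z)=rD$ lies in the radical, a stable sheaf that is not a summand of $F_z$ is orthogonal to all these summands and has no extensions with them.

Consider the $\Ext^1$-graph of the summands of $F_z$. The part of $F_z$ belonging to one connected component has $c^2=0$, so its class is a positive multiple of $v$. Hence the graph is connected, and the multiplicities form a primitive positive null vector of the intersection matrix. So either $F_z$ is stable, or the graph is an affine Dynkin diagram and the multiplicities form its minimal imaginary root. It follows that any summand determines $F_z$, and that the sum of the $\cB_z$ is direct.

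If $E\in\cA$ is stable, then $\Phi^{-1}(E)\neq0$. So $\Ext^*(\cE_w,E)\neq0$ for some $w\in X$, and then $E\in\cB_{\phi(w)}$. This gives the decomposition of $\cA$ and the surjectivity of $\phi$.

By \cite[\S1.3]{Da}, on a smooth quasi-projective surface with trivial canonical bundle, the derived endomorphism algebra of a polystable sheaf with proper support is formal. So $\cB_z$ is determined by the Yoneda algebra of its simple objects \cite[\S7.7]{Ke}. The product of two classes of degree one is the Serre duality pairing. Therefore $\cB_z$ is the category of nilpotent modules over the preprojective algebra of the graph; in the stable case this algebra is $\kappa[\xi_1,\xi_2]$. It is Morita equivalent to $\kappa[\xi_1,\xi_2]\rtimes\Gamma_z$, where $\Gamma_z$ is the group with this McKay graph \cite{CBH}.
\end{proof}

The proof also shows that a stable sheaf with $c^2=0$ has class $v$, that the classes of the simple objects of $\cB_z$ are a basis of $K_z$, and that $K_z/\Z v$ is the negative definite root lattice attached to $\Gamma_z$.

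Let $\omega$ be a forgetful functor on $\cB_z$, with algebra $\Lambda$. Its center is $R=\kappa[[\xi_1,\xi_2]]^{\Gamma_z}$, with maximal ideal $\fm$. Multiplication by $t$ is an element of $\fm$. For an idempotent $\epsilon\neq0$ of $\Lambda$, put $|\epsilon|=\dim\epsilon\omega(F_z)$.

\begin{lemma}\label{l:comm}
Modulo $[\Lambda,\Lambda]$, the following hold.
\begin{enumerate}
\item For $f\in\fm$, the class $\langle f\rangle$ of $f\epsilon/|\epsilon|$ does not depend on $\epsilon$.
\item For $f\in\fm$, the image of $f\Lambda$ is $\langle fR\rangle$.
\item $\Lambda$ is spanned by $\langle\fm\rangle$ and by idempotents.
\end{enumerate}
Moreover, there are idempotents with $|\epsilon|=1$, and for them $\epsilon\Lambda\epsilon=R$.
\end{lemma}

\begin{proof}
By Morita invariance we may take $\Lambda=\kappa[[\xi_1,\xi_2]]\rtimes\Gamma_z$. For a linear form $\xi$, a series $f$ and $\gamma\in\Gamma_z$, we have
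$$[\xi,f\gamma]=(\xi-\gamma(\xi))f\gamma,\qquad[\gamma,f\gamma^{-1}]=\gamma(f)-f .$$
If $\gamma\neq1$, then $1-\gamma$ is invertible on linear forms. So $\sum f_\gamma\gamma$ is congruent to the average of $f_1$ plus $\sum_{\gamma\neq1}f_\gamma(0)\gamma$. This gives (2) and (3).

Every idempotent $\epsilon$ is conjugate to one in $\kappa\Gamma_z$, in which the coefficient of $1$ is $|\epsilon|/|\Gamma_z|$. This gives (1). The idempotents with $|\epsilon|=1$ correspond to the one-dimensional representations of $\Gamma_z$, whence the last assertion.
\end{proof}

For $f\in\fm$ we write $T(f)=\tau(\langle f\rangle)$. Traces of idempotents are constants. So $T(\fm)$ topologically generates $\hO_{M_S,F}$ for every polystable $F\in\cB_z$.

\subsection{The curve $Z$}

\begin{proposition}\label{p:Z}
\begin{enumerate}
\item $T$ induces isomorphisms $R\simeq\hO_{M_S,F_z}\simeq\hO_{W,z}$ and $R/tR\simeq\hO_{Z,z}$.
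\item $Z\simeq D_J$, after applying a suitable symmetry to $J$.
\item Every root is the class of a polystable sheaf.
\end{enumerate}
\end{proposition}

\begin{proof}
For $F=F_z$, we can compute $T$ as the trace on a module of rank one. So it extends to a surjective ring homomorphism $R\to\hO_{M_S,F_z}$. The ring $\hO_{W,z}$ is a further quotient, of dimension two because $\phi$ is surjective and birational. Since $R$ is a two-dimensional domain, both maps are isomorphisms. On the families parameterized by $W$, the endomorphism $t$ acts as the function $t$. This proves (1).

In particular $W$ is normal, and $\phi$ is its minimal resolution. If $D$ is irreducible, nothing is contracted and there are no roots. Assume that $D$ is reducible.

Then $K$ is the Grothendieck group of sheaves supported on $X$. So $\Phi$ induces an isometry of $K$, which sends the class of a point to $v$. Put $x_i=r\theta(\Phi[\cO_{C_i}])$. The radical of $K$ has basis $v,\Phi[\cO_X]$, and $r\theta$ maps it onto $\Z$. Hence $\sum\delta_ix_i=\pm1$. Moreover, the character $C_i\mapsto x_i$ of $Q$ is obtained from $C_i\mapsto ra_i$ by an isometry. So (2) will follow once we show that $x_i\geq0$, with equality if and only if $\phi$ contracts $C_i$.

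Let $\cE_i$ be the restriction of $\cE$ to $C_i\times S$. For $k\gg0$, the object $G_k=\Phi(\cO_{C_i}(k))$ is the sheaf $\operatorname{pr}_{S*}\cE_i(k)$, and it surjects onto $\cE_w$ for every $w\in C_i$. For distinct points $w_1,\dots,w_l$, the kernel of $G_k\to\bigoplus_j\cE_{w_j}$ is $\operatorname{pr}_{S*}\cE_i(k-l)$. This vanishes for $l\gg0$, since $\cE_i$ is pure of dimension two on $C_i\times X$. Thus $G_k$ is a subsheaf of a semistable sheaf, and $x_i=r\theta(G_k)\geq0$. If equality holds, then $G_k\in\cA$. Its quotients $\cE_w$ then lie in finitely many blocks, so $C_i$ is contracted.

Conversely, let $K_z'$ be spanned by the class of a point and by the $[\cO_{C_i}]$ with $\phi(C_i)=z$. For $E\in\cB_z$, the complex $\Phi^{-1}(E)$ is supported on $\phi^{-1}(z)$, so $K_z\subset\Phi(K_z')$. Modulo $v$, both are the root lattice attached to $\Gamma_z$, by the McKay correspondence. Comparing discriminants gives $K_z=\Phi(K'_z)$. Hence $x_i=0$ whenever $C_i$ is contracted.

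Finally, let $\beta$ be a root and write $\Phi^{-1}\beta=(c',\chi')$. A vector of square $-2$ in an affine root lattice is, up to sign, positive with connected support \cite[Prop.~5.10]{Kac}. Since $\theta(\beta)=0$, the support of $c'$ is contracted to a point $z$. Thus $\beta\in K_z$. By the same fact, $\pm\beta$ is a sum of classes of simple objects of $\cB_z$. The sign is $+$, because the cycle of $\beta$ is effective.
\end{proof}

If $X$ is of type $I_N$, the singularities of $W$ are of type $A$. The groups $\Gamma_z$ are then cyclic, so the stable summands of $F_z$ are pairwise non-isomorphic.

\subsection{Proof of Theorem \ref{t:main} for $m=1$}\label{ss:simple}

Every polystable sheaf can be written uniquely as
\begin{equation}\label{e:dec}
F=E\oplus F_{z_1}\oplus\dots\oplus F_{z_n},
\end{equation}
where $E$ has no summand of the form $F_z$.

We claim that $E$ and $n$ depend only on $\alpha=[F]$. The lattices $K_z/\Z v$ are definite and mutually orthogonal. So $\alpha$ determines the multiplicities in $E$ of the simple objects of $\cB_z$, up to adding a multiple of their multiplicities in $F_z$. The condition on $E$ removes this ambiguity, and the claim follows.

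The classes of the stable summands of $E$ are roots. Together with Proposition \ref{p:Z}(3), this gives the criterion for non-emptiness, and shows that $n$ is the integer of the theorem. Direct sum now defines a bijective morphism
$$\sigma\colon\Sym^nZ\to M_X(\alpha).$$
It remains to see that $\sigma$ induces isomorphisms of complete local rings. By Lemma \ref{l:luna}(3), we may assume that $F=E\oplus F_z^{\oplus n}$ lies in $\cB_z$.

{\it Claim.} In $\hO_{M_S,F}$ one has $\Delta_T(f_1,\dots,f_k)=0$ for $k>n$ and $f_i\in\fm$.

If $E=0$, this is \eqref{e:frob}, applied with $|\epsilon|=1$. We reduce to this case; for the underlying varieties this reduction is due to Crawley-Boevey \cite{CB}. The ring $\hO_{M_S,F}$ is a completion of the ring of invariants of $\beta$-dimensional representations of the preprojective algebra.

If $E\neq0$, then $\beta$ is not a null vector, so there is a vertex $i$ with $2\beta_i>\dim U$. Here $U$ is the sum, over the edges at $i$, of the spaces at the neighboring vertices. The arrows at $i$ form a complex
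$$\kappa^{\beta_i}\xrightarrow{\ b\ }U\xrightarrow{\ b'\ }\kappa^{\beta_i},$$
and the other relations involve $b$ and $b'$ only through $bb'$. The scheme of complexes $b'b=0$ is reduced \cite{DS}. By the first fundamental theorem, its quotient by $\GL(\beta_i)$ is therefore the reduced variety of square-zero endomorphisms of $U$ of rank at most $\beta_i$. Since $2\beta_i>\dim U$, this variety does not change when $\beta_i$ is lowered by one.

So deleting the $i$-th simple summand from $F$ changes neither the ring nor the map $T$. Repeating, we arrive at $F_z^{\oplus n'}$ with $n'\leq n$, and the claim follows.

On $M_X$ we have $T(tR)=0$. By the claim, the map
$$\bigoplus_{k\leq n}S^k(\fm/tR)\to\hO_{M_X,F},\qquad f_1\cdots f_k\mapsto T(f_1)\cdots T(f_k),$$
is surjective. Since $\sigma^*T(f)=\Sigma f$, its composite with $\sigma^*$ is the bijection of Lemma \ref{l:sym} for $R/tR=\hO_{Z,z}$. Hence $\sigma^*$ is an isomorphism. \qed

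\section{Multiple fibers}\label{s:multiple}

Now let $X=mD$ be of type ${}_mI_N$, with $m\geq2$. All polystable sheaves live on $D$, which is a non-multiple fiber of another surface. So Section \ref{s:simple} gives the description of $Z$, the criterion for non-emptiness and the decomposition \eqref{e:dec}. Since $Z$ is reduced, it also gives
$$M_X(\alpha)_{\rm red}=M_D(\alpha)=\Sym^nZ .$$

\subsection{The cyclic cover}

Let $B'\to B$ be the cover $s^m=t$, with cyclic Galois group $G$. Let $S'\to B'$ be the relatively minimal model of $S\times_BB'$. Near $X$, the map $\pi\colon S'\to S$ is an \'etale $G$-cover, and $D'=\pi^{-1}(D)$ is the non-multiple fiber $s=0$, of type $I_{mN}$ \cite[III.9]{BHPV}.

We polarize $D'$ by $\pi^*H$, and use primes for the objects attached to it in Section \ref{s:simple}. By uniqueness of Harder--Narasimhan filtrations, $\pi^*$ identifies $\cA$ with the category of $G$-equivariant objects of $\cA'$. Tensoring by $\cO_S(D)$ twists the linearization by a faithful character of $G$. We have
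$$v'=\big(\tfrac r\ell D',qe\big),\qquad\pi^*v=\ell v',\qquad\pi_*v'=qv .$$
The group $G$ acts on $W'$ and on its fiber $Z'$, which is reduced. Let $G_0\subset G$ be the subgroup of order $q$.

\begin{lemma}\label{l:stab}
The stabilizer of every point $y\in Z'$ is $G_0$. In particular, $G_0$ acts trivially on $Z'$.
\end{lemma}

\begin{proof}
The stabilizer $G_y$ permutes the stable summands of $F'_y$, which are pairwise non-isomorphic. A stable sheaf that is invariant under a cyclic group admits a linearization. Hence $F'_y$ admits a $G_y$-linearization, and it descends to the free quotient $D'/G_y$. So $|G_y|$ divides $\chi(F'_y)=qe$. It therefore divides $\gcd(m,qe)=q$.

Suppose that $F'_y$ is stable, and let $E\subset\pi_*F'_y$ be a simple subobject. Then $\pi^*E$ is a sum of conjugates of $F'_y$, and every conjugate occurs in it. So $c(E)^2=0$, whence $[E]=v$ and $[\pi^*E]=\ell v'$. Thus there are at most $\ell$ conjugates, and $G_y=G_0$. Such points $y$ are dense, so $G_0$ fixes every point.
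\end{proof}

For $y\in Z'$, let $\cB_y\subset\cA$ consist of the sheaves whose pullback lies in $\bigoplus_{y'\in Gy}\cB'_{y'}$. Then $\cA$ is the direct sum of the $\cB_y$, over $y\in Z'/G$. Taking the $y$-component of the pullback identifies $\cB_y$ with the category of $G_0$-equivariant objects of $\cB'_y$. There are two cases.

(i) {\it $F'_y$ is stable.} The simple objects of $\cB_y$ are its $q$ linearizations. They have class $v$, they are permuted transitively by $\cN$, and their sum is $\pi_*F'_y$.

(ii) {\it $F'_y$ is not stable.} Its stable summands $E'$ have $c(E')^2=-2$. If a subgroup $G_1$ fixes $E'$, then $c(E')$ is pulled back from $S'/G_1$, so its square is divisible by $2|G_1|$. Thus $G_0$ permutes these summands freely. The simple objects of $\cB_y$ are the sheaves $\pi_*E'$, one for each orbit, and they are fixed by $\cN$. Their sum has class $\frac1q\pi_*v'=v$, so it is a sheaf $F_z$, and $\pi_*F'_y=F_z^{\oplus q}$.

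In both cases there is an $\cN$-orbit $\Omega_y\subset Z$ such that the simple objects of $\cB_y$ are the stable summands of the $F_z$ with $z\in\Omega_y$. For such $z$,
\begin{equation}\label{e:orbit}
\pi_*F'_y=\bigoplus_{i=0}^{q-1}F_z\otimes\cN^i .
\end{equation}
The map $y\mapsto\Omega_y$ is a bijection from $Z'/G$ to the set of $\cN$-orbits. As case (i) holds for general $y$, the automorphism $\cN$ of $Z$ has order $q$.

\subsection{Traces and the curve $Y$}

Put $W=W'/G$, and let $Y$ be its fiber over $0$. Direct image under $\pi$ defines morphisms $W\to M_S$ and $Y\to M_X(qv)$.

Fix $y\in Z'$. Put $u=s^q$, $R'=\hO_{W',y}$ and $R=R'^{G_0}=\hO_{W,y}$. By Lemma \ref{l:stab}, $G_0$ acts on $s^kR'/s^{k+1}R'$ by the $k$-th power of a faithful character. Therefore
\begin{equation}\label{e:u}
(sR')^{G_0}=uR,\qquad R/uR=R'/sR',\qquad t=u^\ell .
\end{equation}

Let $\Lambda'$ be the algebra of the forgetful functor $H^0(-\otimes\pi^*\cO_S(kH))$ on $\cB'_y$. The group $G_0$ acts on it. Its center is $R'$, by the canonical (hence equivariant) isomorphism of Proposition \ref{p:Z}. The category $\cB_y$ is that of finite length modules over
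$$\Lambda=\Lambda'\rtimes G_0,$$
and the sheaves on $D$ are the modules over $\Lambda/s\Lambda$.

Choose a stable summand $E'$ of $F'_y$ and a corresponding primitive idempotent $\epsilon\in\Lambda'$. For $F\in\cB_y$, the dimension of $\epsilon\omega(F)$ is the multiplicity of $E'$ in $\pi^*F$. By (i) and (ii), it equals $1$ for $F=F_z$ with $z\in\Omega_y$. Put
$$L=\epsilon\Lambda\epsilon,\qquad R_Z=\prod_{z\in\Omega_y}\hO_{Z,z}.$$
We identify $R'$ with the subalgebra $\epsilon\Lambda'\epsilon$ of $L$. For $f$ in the maximal ideal of $R'$ we write $T(f)=\tau(f\epsilon)$.

\begin{lemma}\label{l:traces}
Let $F\in\cB_y$ be polystable.
\begin{enumerate}
\item $T(s^kf)=0$ for $f\in R$ and $q\nmid k$. Moreover $\tau(s\Lambda)=T(uR)$.
\item $L/sL=R_Z$, and $\tau(L)$ topologically generates $\hO_{M_S,F}$.
\item For $f$ in the maximal ideal of $R$, the pullback of $T(f)$ under $W\to M_S$ is $qf$.
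\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{l:comm} for $\Lambda'$ shows that $T(f)$ is a fixed multiple of the trace of $f\cdot1_\Lambda$. Conjugating by $\gamma\in G_0$ gives $T(\gamma(f))=T(f)$. So $T$ factors through averaging over $G_0$, which gives the first assertion. It also gives $\tau(s\Lambda')=T(sR')=T(uR)$, by Lemma \ref{l:comm}(2) and \eqref{e:u}.

For $\gamma\neq1$ and $\lambda\in\Lambda'$, the commutator $[s,\lambda\gamma]$ is a non-zero multiple of $s\lambda\gamma$. Hence $\tau(s\lambda\gamma)=0$.

(2) The category of $\Lambda/s\Lambda$-modules depends only on $D$. It is the sum, over $z\in\Omega_y$, of the categories of sheaves on $D$ in the blocks of Section \ref{s:simple}. On each of these, $|\epsilon|=1$. So $L/sL=R_Z$, by Lemma \ref{l:comm} and Proposition \ref{p:Z}(1).

The same lemma shows that, modulo commutators, $\Lambda/s\Lambda$ is spanned by $L/sL$ and idempotents. Idempotents lift to $\Lambda$, and $\tau(s\Lambda)\subset\tau(L)$ by (1). Thus $\tau(\Lambda)\subset\kappa+\tau(L)$, and Lemma \ref{l:luna} applies.

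(3) Let $\mathcal F'$ be a deformation of $F'_y$. The $y$-component of $\pi^*\pi_*\mathcal F'$ is $\bigoplus_{\gamma\in G_0}\gamma^*\mathcal F'$. So the pullback of $T(f)$ is $\sum_\gamma\gamma(f)=qf$.
\end{proof}

\begin{lemma}\label{l:Y}
The morphism $Y\to M_X(qv)$ is a closed immersion, and it identifies $Y_{\rm red}$ with $Y_0$, embedded by $\nu$. The curve $Y$ is the one described in Theorem \ref{t:main}.
\end{lemma}

\begin{proof}
The morphism is injective by \eqref{e:orbit} and unramified by Lemma \ref{l:traces}(3). Similarly $\nu$ is a closed immersion, since $\nu^*\Sigma f=qf$ for an invariant function $f$. By \eqref{e:orbit} the two have the same image. So $Y_{\rm red}=Y_0$, and \eqref{e:u} shows that $Y=\ell Y_0$, with $Y_0$ a Cartier divisor.

The generic fiber of $W$ is the moduli space of stable bundles of rank $r/\ell$ and degree $qe$ on $S_\eta$, that is, $\Pic^{qe}(S_\eta)$. If $N=0$, then $W$ is smooth near $Y$, and we are done.

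Let $N\geq1$. As $\cN$ lies in the connected group $\Pic^0(D)$, it preserves each component of $Z$ and each branch at a node. So $Y_0$ is a cycle of the same length as $Z$, and $W$ is smooth at the smooth points of $Y_0$. At the image $y$ of a node $z$, there is a $k\geq1$ with
$$R\simeq\kappa[[\xi_1,\xi_2,u]]/(\xi_1\xi_2-u^k).$$
By \eqref{e:u}, $R'=R[s]/(s^q-u)$, which is a singularity of type $A_{qk-1}$. So $F'_y$ has $qk$ stable summands, and by (i) and (ii) the sheaf $F_z$ has $k$.

Hence the minimal resolution of $W$ inserts $k-1$ curves at $y$, and this is the number of curves that $D\to D_J$ contracts to $z$. The resolved fiber is thus of type ${}_\ell I_N$, and the contracted components are indexed by $J$.
\end{proof}

\subsection{The local rings}

We keep $y$ fixed. Let $n\geq0$, and let $E\in\cB_y$ be polystable with no summand $F_z$. In case (i) we have $E=0$. In case (ii) we choose $E'$ so that $\pi_*E'$ does not occur in $E$. Then $\dim\epsilon\omega(F)=n$ for each of the finitely many sheaves
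$$F=E\oplus F_{z_1}\oplus\dots\oplus F_{z_n},\qquad z_i\in\Omega_y .$$

We treat two situations at once: $V=X$ with $R_Y=R/tR$, and $V=S$ with $R_Y=R$. Put $\fn=uR_Y$, and let $A$ be the product of the rings $\hO_{M_V,F}$. Direct sum gives homomorphisms
$$\sigma_j^*\colon A\to R_Y^{(j)}\otimes R_Z^{(n-qj)},\qquad 0\leq j\leq n/q .$$

\begin{proposition}\label{p:key}
There is a decomposition $A=\bigoplus_{0\leq j\leq n/q}A_j$ into closed subspaces such that $\sigma_i^*A_j=0$ for $i<j$, and $\sigma_j^*$ maps $A_j$ bijectively onto $\fn^{(j)}\otimes R_Z^{(n-qj)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:traces}(2), $\tau(L)$ topologically generates each factor of $A$. The traces of the idempotents of $L$ give the multiplicities of the $F_z$, so they separate the factors. Hence $\tau(L)$ topologically generates $A$.

Write $R_Z=\kappa\oplus R_Z^+$, and choose a continuous linear lift $f\mapsto\tilde f$ of $R_Z^+$ to $L$. A {\it monomial of type $(k,j)$} is a product
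\begin{equation}\label{e:mon}
\tau(\tilde f_1)\cdots\tau(\tilde f_k)\ T(ug_1)\cdots T(ug_j),\qquad f_i\in R_Z^+,\ g_i\in R .
\end{equation}
Let $A^{\leq l}$ be the span of the products of at most $l$ elements of $\tau(L)$. By Lemma \ref{l:traces}, it is spanned by the monomials with $k+j\leq l$.

{\it Claim.} If $k+qj>n$, the monomial \eqref{e:mon} lies in $A^{\leq k+j-1}$.

Suppose that $g_{c+1}=\dots=g_j=1$. We argue by induction on $c$. Apply the Frobenius identity to the following $k+qj$ elements of $L$:
$$\tilde f_1,\dots,\tilde f_k,\qquad sg_1,\dots,sg_c,\qquad\underbrace{s,\dots,s}_{qj-c}.$$
A permutation has at most $k$ cycles that contain some $\tilde f_i$. By Lemma \ref{l:traces}(1), its term vanishes unless the length of each other cycle is divisible by $q$. So a non-zero term has at most $k+j$ cycles. Equality holds only if each $\tilde f_i$ is fixed and the other elements form $j$ cycles of length $q$.

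All the permutations of this last kind have the same sign. Those that put $sg_1,\dots,sg_c$ in different cycles give the monomial \eqref{e:mon}, and there is at least one of them because $c\leq j$. The others give monomials of type $(k,j)$ with a smaller value of $c$. Hence a positive multiple of \eqref{e:mon} lies in $A^{\leq k+j-1}$. This proves the claim.

By induction on $l$, the monomials with $k+qj\leq n$ span a dense subspace of $A$. The same induction works if $T(ug_1)\cdots T(ug_j)$ is replaced by $\Delta_{T/q}(ug_1,\dots,ug_j)$, because the two are proportional modulo $A^{\leq j-1}$. Thus $A$ is the sum of the images $A_j$ of the maps
\begin{gather*}
\psi_j\colon S^j\fn\otimes\bigoplus_{k\leq n-qj}S^kR_Z^+\longrightarrow A,\\
b_1\cdots b_j\otimes f_1\cdots f_k\longmapsto\Delta_{T/q}(b_1,\dots,b_j)\,\tau(\tilde f_1)\cdots\tau(\tilde f_k).
\end{gather*}

We now compute the pullbacks. The element $u$ acts as zero on sheaves on $D$, and $\epsilon\omega(E)=0$. So Lemma \ref{l:traces}(3) and Proposition \ref{p:Z}(1) give
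$$\sigma_i^*T(b)=q\,\Sigma b\otimes1\quad(b\in\fn),\qquad\sigma_i^*\tau(\tilde f)\in1\otimes\Sigma f+R_Y^{(i)}\otimes1 .$$
By \eqref{e:distinct}, $\sigma_i^*\psi_j=0$ for $i<j$.

For $i=j$, formula \eqref{e:distinct} is the symmetrization isomorphism $S^j\fn\to\fn^{(j)}$. Since $\fn^{(j)}$ is an ideal of $R_Y^{(j)}$, the map $\sigma_j^*\psi_j$ takes values in $\fn^{(j)}\otimes R_Z^{(n-qj)}$. It is triangular with respect to $k$, and its diagonal part is the tensor product of the symmetrization with the bijection of Lemma \ref{l:sym}. So it is bijective. These two properties also imply that the sum of the $A_j$ is direct.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} for $m\geq2$}

Let $E$ and $n$ be attached to $\alpha$ by \eqref{e:dec}. Direct sum with $E$ defines the morphisms $\sigma_j\colon P_j\to M$. They are proper with finite fibers, and by Lemma \ref{l:Y} they agree on the $P_{j-1,j}$.

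Let $\mathcal I\subset\cO_Y$ be the ideal of $Y_0$. Let $\mathcal I_j\subset\cO_{P_j}$ be the ideal generated by the symmetric tensors $\mathcal I^{(j)}$, with $\mathcal I_0=\cO_{P_0}$. A symmetric tensor that lies in $\cO_Y^{\otimes (j-1)}\otimes\mathcal I$ lies in $\mathcal I^{\otimes j}$. So, for $j\geq1$, $\mathcal I_j$ is the ideal of functions vanishing on $P_{j-1,j}$.

Let $\mathcal K_j\subset\cO_M$ be the ideal of functions vanishing on $P_0,\dots,P_{j-1}$. We claim that
\begin{equation}\label{e:graded}
\sigma_j^*\colon\ \mathcal K_j/\mathcal K_{j+1}\xrightarrow{\ \sim\ }\sigma_{j*}\mathcal I_j,\qquad\mathcal K_{\lfloor n/q\rfloor+1}=0 .
\end{equation}
This can be checked on completions. Consider the finite set of cycles having $n_1,\dots,n_k$ points in given orbits $\Omega_{y_1},\dots,\Omega_{y_k}$, where $\sum n_i=n$. By Lemma \ref{l:luna}(3), the completion of $M$ along this set is a tensor product of rings $A$ as in Proposition \ref{p:key}. (The blocks that meet only $E$ contribute $\kappa$, by the case $n=0$.)

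The completion of $P_j$ along the preimage is the product, over $j=j_1+\dots+j_k$, of the tensor products of the corresponding targets. The summand $A_{j_1}\otimes\dots\otimes A_{j_k}$ vanishes on the factor indexed by $(i_1,\dots,i_k)$ unless $i_1\geq j_1,\dots,i_k\geq j_k$. It maps bijectively onto the completion of $\mathcal I_j$ in the factor $(j_1,\dots,j_k)$. This proves \eqref{e:graded}.

In particular, $\cO_M$ injects into $\prod\sigma_{j*}\cO_{P_j}$. Let $(f_i)$ be a compatible tuple over an affine open set, with $f_i=0$ for $i<j$. Then $f_j$ lies in $\mathcal I_j$, so by \eqref{e:graded} it comes from a section of $\mathcal K_j$. Subtracting this section and continuing with $j+1$, we find that every compatible tuple comes from $\cO_M$. \qed

\begin{corollary}\label{c:embedded}
Let $m\geq2$, and let $M=M_X(\alpha)$ be non-empty.
\begin{enumerate}
\item $M$ is reduced if and only if $\ell=1$ or $n<q$. In that case $M\simeq\Sym^nZ$.
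\item If $q=1$, then $M\simeq\Sym^nY$.
\item If $1<q<m$, then $M$ is generically reduced. Its embedded components are the irreducible components of the sets $\sigma_j(P_j)$ for $1\leq j\leq n/q$, and these have dimension $n-(q-1)j$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $j\geq1$, the ideal $\mathcal I_j$ is zero if $\ell=1$, and has full support otherwise. With \eqref{e:graded}, this gives (1). If $q=1$, then $Y_0=Z$ and every $\sigma_j$ factors through $\sigma_n$, which gives (2).

The $P_j$ are quotients of Cohen--Macaulay schemes by finite groups, so they have no embedded points. By \eqref{e:graded}, every associated point of $M$ is then a generic point of some $\sigma_j(P_j)$. If $q>1$, the dimensions of these sets decrease strictly with $j$. So at a generic point of $\sigma_j(P_j)$ the ideal $\mathcal K_{j+1}$ vanishes. If also $\ell>1$, then $\mathcal K_j$ has finite non-zero length there. This proves (3).
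\end{proof}

\section{The case of rank one}

For $\alpha=(X,d)$ we have $n=\gcd(m,d)$ and $v=(\frac mnD,\frac dn)$. Hence $\ell=m/n$, $q=n$ and $qe=d$. Algorithm \ref{alg} starts from the numbers $dh_i/(n\sum\delta_jh_j)$. Theorem \ref{t:main} takes the following form.

\begin{corollary}
For $m=1$, the Jacobian $\Jac^d(X)$ is the contraction $D_J$. For $m\geq2$, it is the union of $\Sym^nZ$ and $Y=\frac mnY_0$, glued along $Y_0$, where $Y$ is a contraction of the fiber of the minimal model of $\Pic^d(S_\eta)$. In particular:
\begin{enumerate}
\item if $\gcd(m,d)=1$, it is the curve $Y$, of multiplicity $m$;
\item if $m$ divides $d$, it is the reduced scheme $\Sym^mZ$;
\item otherwise it is generically reduced of dimension $n$, and its embedded components are the components of $Y_0$.
\end{enumerate}
\end{corollary}

Fix an ample divisor on $S$. Let $\Jac^d(S/B)$ be the relative Simpson moduli scheme whose fibers are the Jacobians of degree $d$ of the fibers of $p$.

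\begin{corollary}
The scheme $\Jac^d(S/B)$ is reduced. It is the union of an elliptic surface with Du Val singularities and of one scheme $\Sym^nZ$ for each multiple fiber with $n=\gcd(m,d)>1$. It is flat over $B$ if and only if $d$ is prime to the multiplicities of all the fibers.
\end{corollary}

\begin{proof}
Near a non-multiple fiber, apply Proposition \ref{p:Z}. Near a multiple fiber, apply Proposition \ref{p:key} with $V=S$, together with Lemma \ref{l:luna}(3). They show that $M_S$ is there the reduced union of the images of $W$ and of $\Sym^nZ$. Both morphisms factor through the closed subscheme $\Jac^d(S/B)$, which is therefore equal to this union.

The morphism from $W$ is a closed immersion by Lemma \ref{l:traces}(3), and the singularities of $W$ were found in Lemma \ref{l:Y}. Finally, $\Sym^nZ$ is contained in $W$ for $n=1$, and is a union of vertical components for $n>1$.
\end{proof}

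\section{Fibers of singular surfaces}

Let $\rho\colon S\to\bar S$ be the contraction of a proper subset $J_0$ of the components of $X$, and let $\bar X$ be the fiber of $\bar S$ over $0$. These are the fibers of the elliptic surfaces with Du Val singularities whose canonical class is numerically trivial on fibers. They may be multiple, and they need not be locally planar.

A polarization on $\bar X$ and a slope give weights $a_i$ for $i\notin J_0$. We put $a_i=0$ for $i\in J_0$, and use these weights on $X$.

\begin{theorem}\label{t:duval}
For every non-empty moduli scheme $M_{\bar X}(\bar\alpha)$ there is a class $\alpha$ on $X$ such that $\rho_*$ induces a bijective closed immersion
$$M_X(\alpha)\hookrightarrow M_{\bar X}(\bar\alpha).$$
For $\bar\alpha=(\bar X,d)$ one can take $\alpha=(X,d)$. In particular, $M_{\bar X}(\bar\alpha)_{\rm red}\simeq\Sym^n(Z_{\rm red})$.
\end{theorem}

\begin{proof}
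Let $\bar\cA$ be the analogue of $\cA$ on $\bar S$. Since $R^1\rho_*\cO_S=0$ and the fibers of $\rho$ have dimension at most one, $R^1\rho_*$ vanishes on every quotient of a sheaf pulled back from $\bar S$.

Let $F\in\cA$. We first show that $R^1\rho_*F=0$. Otherwise, by the theorem on formal functions and duality, there is a non-zero map from $F$ to the dualizing sheaf of some effective exceptional divisor. That dualizing sheaf has no sections, since the singularities are rational. So the image $F''$ has $H^0(F'')=0$ and, by duality, $H^1(F'')\neq0$. Then $\theta(F'')=-\chi(F'')>0$, which contradicts semistability.

It follows that $\theta(\rho_*F)=0$. Given $\bar F'\subset\rho_*F$, let $F'$ be the image of $\rho^*\bar F'\to F$. Then $\bar F'$ has finite colength in $\rho_*F'$, so
$$\theta(\bar F')\geq\theta(\rho_*F')=\theta(F')\geq0 .$$
Thus $\rho_*\colon\cA\to\bar\cA$ is well defined and exact. By the vanishing of $R^1\rho_*$, it also preserves flat families and commutes with base change.

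Conversely, let $\bar F\in\bar\cA$. Pulling back a local presentation shows that $\bar F\to\rho_*\rho^*\bar F$ is surjective. It is injective because $\bar F$ is pure. For $F'\subset\rho^*\bar F$ we have $\theta(F')\geq\theta(\rho_*F')\geq0$, so $\rho^*\bar F\in\cA$.

Hence $\rho_*$ has a fully faithful left adjoint, and $\bar\cA$ is the quotient of $\cA$ by the kernel of $\rho_*$ \cite[III.2]{Ga}. The simple objects of $\bar\cA$ correspond bijectively to those of $\cA$ that are not killed by $\rho_*$. The killed ones have exceptional support, hence $c^2=-2$, so they are finite in number. They include the $\cO_{C_i}(-1)$ for $i\in J_0$. No $F_z$ is killed.

A polystable sheaf of class $\bar\alpha$ can therefore be written uniquely as
$$\bar F=\bar E\oplus\rho_*F_{z_1}\oplus\dots\oplus\rho_*F_{z_n},$$
where $\bar E$ has no summand $\rho_*F_z$. We claim that $\bar E$ and $n$ depend only on $\bar\alpha$.

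Lift two such sheaves to polystable sheaves on $X$. After adding copies of the $\cO_{C_i}(-1)$, the lifts have the same class. Now add to both a large number of copies of each killed simple object. Then $\rho_*$ takes their decompositions \eqref{e:dec} to the decompositions above, and the claim follows from \S\ref{ss:simple}. Let $E$ be the lift of $\bar E$ with no killed summand, and put $\alpha=[E]+nv$. Then $M_X(\alpha)\to M_{\bar X}(\bar\alpha)$ is bijective.

It remains to show that this morphism is unramified. In each block, choose the primitive idempotent $\epsilon$ so that $\epsilon\omega$ vanishes on the killed objects. This is possible because no $F_z$ is killed. The functor $\epsilon\omega$ and its endomorphisms then descend to the quotient category. So the invariants $\tau(\epsilon\Lambda\epsilon)$ are pulled back from $M_{\bar X}(\bar\alpha)$. They topologically generate the complete local rings of $M_X(\alpha)$, by Lemma \ref{l:comm} if $m=1$ and by Lemma \ref{l:traces}(2) if $m\geq2$.
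\end{proof}

The closed immersion need not be an isomorphism.

\begin{example}
Contract the four reduced components of a fiber of type $I_0^*$. Then $\bar X$ is a double structure on $C\simeq\mathbb P^1$ with $\chi(\cO_{\bar X})=0$, so the ideal of $C$ is $\cO_C(-2)$. The only semistable sheaf of class $(C,0)$ is $\cO_C(-1)$. Here $n=0$, and $M_X(\alpha)$ is a reduced point. But the tangent space of $M_{\bar X}((C,0))$ is $\Ext^1_{\bar X}(\cO_C,\cO_C)=H^0(\cO_C(2))$, which has dimension $3$.
\end{example}

By Theorems \ref{t:main} and \ref{t:duval}, the Jacobians of a non-multiple fiber $\bar X$ are curves. Among reduced curves, this property already characterizes the fibers we have treated.

\begin{proposition}\label{p:sharp}
Let $C$ be a reduced connected projective curve with trivial dualizing sheaf. Then $\Jac^d(C)$ has dimension one for all degrees and polarizations if and only if $C$ is one of the curves $\bar X$ above, where $J_0=\emptyset$ is allowed.
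\end{proposition}

\begin{proof}
By \cite[Lemma 3.3]{Sm}, either $C$ is of type $I_N$, or it consists of $N\geq1$ rational branches through an elliptic $N$-fold point $P$. For $N=1,2,3$ the latter are the types $II$, $III$ and $IV$. For $N=4$ it is the fiber $I_0^*$ with its double component contracted. So it suffices to show that $\dim\Jac^2(C)\geq2$ when $N\geq5$ and the polarization has degree one on each component.

For a general plane $U\subset\kappa^N$, let $F_U\subset\bigoplus\cO_{C_i}$ consist of the sections whose vector of values at $P$ lies in $U$. Then $\chi(F_U)=2$. The largest subsheaf of $F_U$ supported on a proper non-empty subset $I$ of the components has
$$\chi=\dim(U\cap\kappa^I)=\max(0,|I|-N+2)<2|I|/N .$$
So $F_U$ is stable.

An isomorphism $F_U\simeq F_{U'}$ extends to an automorphism of $\bigoplus\cO_{C_i}$. So it exists only if $U$ and $U'$ lie in the same orbit of the diagonal torus. Hence
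$$\dim\Jac^2(C)\geq2(N-2)-(N-1)=N-3\geq2.\qedhere$$
\end{proof}

For $N=3$ the same construction gives a stable sheaf on the fiber of type $IV$. It is the triple point of $\Jac^2(C)\simeq C$. Its stalk at $P$ is missing from the list in \cite[\S5.4, arXiv version]{LM1}, which explains why this point does not appear in the description given there.

\end{document}
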